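\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\bS}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\te}{\vartheta}
\newcommand{\hte}{\hat\vartheta}
\newcommand{\tmin}{\underline\vartheta}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
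\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Rayleigh--B\'enard problem with dissipative heating]{On unconditional stability in the Rayleigh--B\'enard problem with dissipative heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes--Fourier equations, Rayleigh--B\'enard problem, dissipative heating, Schwarzschild criterion, Lyapunov functional}
\subjclass[2020]{35Q30, 35B35, 76E06, 76E30}

\begin{abstract}
We study a three-dimensional layer of incompressible heat conducting fluid with buoyancy, viscous heating and a viscosity that may depend on the temperature and the shear rate. Suppose that the superadiabatic Rayleigh number is below $e^{-3\gamma}$ times the classical critical value, where $\gamma$ is the dissipation number. We construct a convex Lyapunov functional which decays exponentially along every weak solution, at a rate independent of the size of the data. The threshold is sharp as $\gamma\to0$. For every $\gamma$, it follows that the rest state is unconditionally stable for all viscosities if and only if Schwarzschild's condition holds. For arbitrary Rayleigh numbers we obtain a bounded absorbing set and a bound of Howard type on the dissipation. Weak solutions are shown to exist for Newtonian fluids with temperature dependent viscosity and arbitrary data of finite free energy.
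\end{abstract}

\maketitle

\section{Formulation of the problem and the main result}

This paper deals with a horizontal layer of fluid under gravity whose walls are kept at given temperatures. The heat produced by friction is retained in the equations. We ask when the fluid comes to rest, however violently it is set in motion.

Let $\Omega=\mathbb T\times(0,1)$, where $\mathbb T$ is a flat two-dimensional torus with arbitrary periods, and write $z=x_3$. The velocity $\vv$, the pressure $p$ and the absolute temperature $\te>0$ solve
\begin{align}
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\bS+\nabla p&=\gamma\te\ez,\label{eq:mom}\\
\diver\vv&=0,\label{eq:div}\\
\partial_t\te+\diver(\te\vv)-\kappa\Delta\te&=\bS:\D\vv-\gamma\te v_3\label{eq:heat}
\end{align}
in $(0,\infty)\times\Omega$, with initial data $(\vv_0,\te_0)$ and boundary conditions
\begin{equation}\label{eq:bc}
\vv=\mathbf 0,\qquad \te=\hte:=\te_b+(\te_t-\te_b)z\qquad\text{on }\partial\Omega .
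\end{equation}
The wall temperatures $\te_b,\te_t>0$ and the conductivity $\kappa>0$ are constants. The depth, the density and the heat capacity are normalized to one. The constant $\gamma>0$ is the \emph{dissipation number}, that is, the depth divided by the adiabatic scale height of the temperature. The stress $\bS=\bS(\te,\D\vv)$ is a continuous function of $\te$ and of the symmetric gradient $\D\vv$. We assume only that
\begin{equation}\label{eq:S}
\bS(\te,\D):\D\ge2\nu|\D|^2\qquad\text{for some }\nu>0 .
\end{equation}
This covers Newtonian fluids with temperature dependent viscosity and nondegenerate shear thickening fluids.

The system \eqref{eq:mom}--\eqref{eq:heat} is the Oberbeck--Boussinesq system with dissipative heating, or extended Boussinesq approximation; see \cite{Tu,KRT,ABL}. Unlike the classical approximation, it obeys the first and the second law of thermodynamics. Its rest state is $(\mathbf 0,\hte)$. Put
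\begin{equation}\label{eq:Ra}
\tmin:=\min\{\te_b,\te_t\},\qquad H:=\max_{[0,1]}(-\hte'-\gamma\hte)=\te_b-\te_t-\gamma\tmin,\qquad \Ra:=\frac{\gamma H}{\nu\kappa}.
\end{equation}
Thus $H$ is the largest excess of the temperature gradient over the adiabatic one, and $\Ra$ is the superadiabatic Rayleigh number, in the spirit of Jeffreys \cite{Je}. The inequality $H\le0$ is \emph{Schwarzschild's condition}. It says that the entropy of the rest state does not decrease with height, and it allows heating from below. The critical Rayleigh number $\Ra_c$ of the classical theory is the largest constant such that
\begin{equation}\label{eq:Rac}
\sqrt{\Ra_c}\io\psi\,v_3\le\|\nabla\psi\|_2\|\nabla\vv\|_2
\end{equation}
for all $\psi$ and all solenoidal $\vv$ vanishing on $\partial\Omega$. Its infimum over all periods is approximately $1707.76$, see \cite{Ch,Jo}. The results can be summarized as follows.

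\begin{main}
Assume that $\Ra<e^{-3\gamma}\Ra_c$. Then there are $\mu>0$ and a function $L(\vv,\te,z)\ge0$, strictly convex in $(\vv,\te)$ and vanishing only at the rest state, such that every weak solution satisfies
\[
\io L(\vv(t),\te(t),z)\le e^{-\mu t}\io L(\vv_0,\te_0,z).
\]
Neither $\mu$ nor $L$ depends on the initial data. The threshold is asymptotically sharp as $\gamma\to0$. For every $\gamma>0$, the rest state is stable for all viscosities if and only if $H\le0$.
\end{main}

We now compare this with earlier work. For the classical Oberbeck--Boussinesq system, which has no viscous heating, all perturbations decay when $\Ra<\Ra_c$; see Joseph \cite{Jo}. That argument tests the heat equation with $\te-\hte$. Viscous heating then contributes a cubic term which the energy does not control, and the stability results available for \eqref{eq:mom}--\eqref{eq:heat} are restricted to small perturbations; see Kagei, R\r{u}\v{z}i\v{c}ka and Th\"ater \cite{KRT} and the discussion in \cite{DPR}.

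Without buoyancy, that is for $\gamma=0$, unconditional stability was proved by Dostal\'ik, Pr\r{u}\v{s}a and Rajagopal \cite{DPR} for classical solutions. Abbatiello, Bul\'i\v{c}ek and Kaplick\'y \cite{ABK1,ABK2} constructed a Lyapunov functional and proved exponential decay for weak solutions, in general vessels and with a rate depending on the size of the data. These proofs start from the fact that the kinetic energy decays on its own, because heat is never turned back into motion. Buoyancy removes this starting point, and \cite{ABK2} names it as the term that the method cannot handle. Weak solutions of \eqref{eq:mom}--\eqref{eq:heat} with slip boundary conditions were constructed in \cite{ABL}, but their stability was left open. For compressible fluids, a bounded absorbing set is obtained in \cite{FS}. Unconditional stability is proved in \cite{FLS} when the wall temperature is sufficiently close to a constant and the gravity is sufficiently weak, without identifying the threshold.

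The proof has three ingredients. The first is the available potential energy: the work released when a parcel moves adiabatically to its level of neutral buoyancy. In local form this quantity is due to Holliday and McIntyre \cite{HM} and Andrews \cite{An}. If the parcel is stopped at the walls, the derivative $\psi$ of this work with respect to $\te$ is at most the Carnot efficiency $1-e^{-\gamma}$ of the layer. Hence viscous heating returns only a fixed fraction of the dissipated energy, however large the solution is. For a related efficiency bound in steady convection see \cite{HMW}.

The second ingredient is that the level sets of $\psi$ are themselves affine temperature profiles. As with a field of extremals in the calculus of variations, this turns the contribution of heat conduction into a square, see Lemma~\ref{lem:cal}.

These two steps need a stable stratification. The third ingredient is to apply them to $\te+\sigma$, with a constant $\sigma$ so large that $\hte+\sigma$ is stably stratified. The only price is the term $\gamma\sigma\int\psi v_3$, which is exactly the term in \eqref{eq:Rac}. The constant $\sigma$ plays the role of Joseph's coupling parameter.

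We do not claim that the factor $e^{-3\gamma}$ is optimal for fixed $\gamma$. The sharp statements use that $\kappa$ is constant; a weaker criterion for a temperature dependent conductivity is proved in Appendix~\ref{app}.

Section~\ref{sec:state} contains the precise statements. Stability is proved in Section~\ref{sec:proof}, existence in Section~\ref{sec:ex} and sharpness in Section~\ref{sec:inst}.

\section{Rigorous statement of the results}\label{sec:state}

We write $L^2_{0,\diver}$ and $W^{1,2}_{0,\diver}$ for the closures in $L^2$ and $W^{1,2}$ of the smooth solenoidal fields with compact support in $\Omega$. For $\vv\in W^{1,2}_{0,\diver}$ we use without comment that $2\|\D\vv\|_2^2=\|\nabla\vv\|_2^2$ and that $\io f(z)v_3=0$ for bounded $f$. The entropy and the potential temperature are
\[
\eta:=\ln\te+\gamma z,\qquad \Theta:=e^\eta=\te e^{\gamma z},
\]
and $\hat\eta:=\ln\hte+\gamma z$. Note that $\hat\eta\ge\ln\tmin$. The distance from the rest state is measured by the free energy
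\[
\cE:=\io\Big(\frac12|\vv|^2+E\Big),\qquad E:=\te-\hte-\hte\ln\frac{\te}{\hte}.
\]
It satisfies $\|\te-\hte\|_1\le C(\cE^{1/2}+\cE)$. Unless stated otherwise, constants depend only on $\Omega,\gamma,\kappa,\nu,\te_b,\te_t$.

\subsection{Class of weak solutions}
Dividing \eqref{eq:heat} by $\te$ gives the entropy balance
\[
\partial_t\eta+\vv\cdot\nabla\eta-\kappa\Delta\ln\te=\Pi,\qquad \Pi:=\frac{\bS:\D\vv}{\te}+\kappa|\nabla\ln\te|^2 .
\]
For $b\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ we therefore set
\begin{equation}\label{eq:P}
\cP[b]:=\io\big(b\,\Pi-b\,\vv\cdot\nabla\eta-\kappa\nabla\ln\te\cdot\nabla b\big).
\end{equation}
Throughout, an inequality $\ddt a\le f$ means that
\[
-\int_0^\infty a\varphi'\dd t\le a(0)\varphi(0)+\int_0^\infty f\varphi\dd t\qquad\text{for all }0\le\varphi\in C^1_c([0,\infty)),
\]
where $a(0)$ is computed from the initial data. Reversed inequalities and equalities are read in the same way.

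\begin{definition}\label{def}
Let $\vv_0\in L^2_{0,\diver}$, $\te_0>0$ and $\te_0,\ln\te_0\in L^1(\Omega)$. A pair $(\vv,\te)$ with $\te>0$ is a \emph{weak solution} if the following holds.
\begin{itemize}
\item For every $T>0$,
\begin{gather*}
\vv\in L^\infty(0,T;L^2_{0,\diver})\cap L^2(0,T;W^{1,2}_{0,\diver}),\qquad \bS,\Pi\in L^1((0,T)\times\Omega),\\
\te,\eta\in L^\infty(0,T;L^1(\Omega)),\qquad \eta-\hat\eta\in L^2(0,T;W^{1,2}_0(\Omega)).
\end{gather*}
\item For every solenoidal $\vw\in C^\infty_c(\Omega;\R^3)$,
\begin{equation}\label{eq:wmom}
\ddt\io\vv\cdot\vw=\io\big((\vv\otimes\vv-\bS):\nabla\vw+\gamma\te w_3\big).
\end{equation}
\item For every nonnegative $\xi\in C^1_c(\Omega)$,
\begin{equation}\label{eq:went}
\ddt\io\xi\eta\ge\cP[\xi].
\end{equation}
\item For every nonnegative $\tilde\te\in C^1(\overline\Omega)$ equal to $\hte$ on $\partial\Omega$,
\begin{equation}\label{eq:wbal}
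\ddt\io\Big(\frac12|\vv|^2+\te-\tilde\te\eta\Big)+\cP[\tilde\te]\le0 .
\end{equation}
\end{itemize}
\end{definition}

The entropy inequality \eqref{eq:went} and the ballistic energy inequality \eqref{eq:wbal} form the solution concept of Chaudhuri and Feireisl \cite{CF}, transferred to the present system. Regular solutions satisfy both with equality, since the heat flux through the walls cancels in \eqref{eq:wbal}. We assume neither a kinetic energy inequality, nor a lower bound on $\te$, nor any renormalization property.

\subsection{Auxiliary functions}\label{sec:aux}
Let $\sigma\ge0$ be a Lipschitz function on $[0,1]$, and let $r$ be the affine function which equals $\hte+\sigma$ at $0$ and $1$. We call $\sigma$ an \emph{admissible shift} if
\begin{equation}\label{eq:m}
m:=r'+\gamma(\tmin+\min\sigma)>0 .
\end{equation}
For constant $\sigma$ we have $r=\hte+\sigma$ and $m=\gamma\sigma-H$. Since $r\ge\tmin+\min\sigma$, we have $r'+\gamma r\ge m$. Hence $R(y):=r(y)e^{\gamma y}$ is increasing on $[0,1]$, with Lipschitz inverse.

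For $\te>0$ and $z\in[0,1]$ put $U:=(\te+\sigma(z))e^{\gamma z}$ and
\begin{equation}\label{eq:l1}
\ell_1(\te,z):=\max_{0\le\zeta\le1}\ \gamma\int_z^\zeta\big(U-R(y)\big)e^{-\gamma y}\dd y .
\end{equation}
The maximum is attained only at
\begin{equation}\label{eq:zeta}
\zeta=\begin{cases}0&\text{if }U\le R(0),\\ R^{-1}(U)&\text{if }R(0)\le U\le R(1),\\ 1&\text{if }U\ge R(1).\end{cases}
\end{equation}
From now on $\zeta$ denotes this value, and $s:=\zeta-z\in[-1,1]$. The function $\ell_1$ is nonnegative and convex in $\te$, and
\[
\psi:=\partial_\te\ell_1=1-e^{-\gamma s}.
\]
To deal with very cold fluid we add the convex function
\[
\ell_2(\te,z):=\begin{cases}\Theta-\tmin-\tmin\ln(\Theta/\tmin)&\text{if }\Theta<\tmin,\\0&\text{otherwise,}\end{cases}
\]
and we define the available energy
\[
\cA:=\io\Big(\frac12|\vv|^2+\ell\Big),\qquad \ell:=\ell_1+\ell_2 .
\]

If $\sigma$ is constant, then
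\begin{equation}\label{eq:lE}
0\le\ell\le CE .
\end{equation}
Indeed, $\ell_1$ and $\psi$ vanish at $\te=\hte(z)$, and $\psi$ is bounded and Lipschitz. So $\ell_1\le C\min\{|\te-\hte|,|\te-\hte|^2\}\le CE$. Moreover $\ell_2\le E$, because $\ln\tmin-\eta\le\ln(\hte/\te)$ and $x\mapsto e^{-x}-1+x$ increases on $[0,\infty)$.

\subsection{Results}

\begin{theorem}\label{thm:stab}
Let $\bS$ satisfy \eqref{eq:S} and let $\Ra<e^{-3\gamma}\Ra_c$. Take the constant shift $\sigma=2e^{-3\gamma}\Ra_c\,\nu\kappa/\gamma^2$. There are $\Lambda,\mu,C>0$ such that, for every weak solution, the functional $\cL:=\cE+\Lambda\cA$ satisfies $\cE\le\cL\le C\cE$ and
\begin{equation}\label{eq:decay}
\ddt\cL+\mu\cL\le0 .
\end{equation}
In particular $\cL(t_2)\le e^{-\mu(t_2-t_1)}\cL(t_1)$ for $t_1=0$ or almost every $t_1>0$, and almost every $t_2>t_1$. Consequently $\cE(t)\le Ce^{-\mu t}\cE(0)$.
\end{theorem}

Under Schwarzschild's condition the hypothesis holds for all $\nu,\kappa>0$. Above the threshold the same functional gives the following bounds.

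\begin{theorem}\label{thm:abs}
Let $\bS$ satisfy \eqref{eq:S} and let $\Ra$ be arbitrary. There are $\mu,C>0$ such that every weak solution satisfies $\cE(t)\le C(1+e^{-\mu t}\cE(0))$ for almost all $t>0$. If $\Ra\ge1$, then also
\begin{equation}\label{eq:howard}
\limsup_{T\to\infty}\frac1{T|\Omega|}\int_0^T\!\!\io\bS:\D\vv\le4(1+\gamma)e^{9\gamma/2}\,\gamma\kappa H\,\Ra^{1/2}.
\end{equation}
\end{theorem}

In the classical model the left-hand side equals $\gamma\kappa H(\mathrm{Nu}-1)$, where $\mathrm{Nu}$ is the Nusselt number. So \eqref{eq:howard} has the scaling of the bounds of Howard \cite{Ho} and of Doering and Constantin \cite{DC}, whose background method we use. A heat flux bound with this exponent was derived for an anelastic model in \cite{ARL}.

\begin{theorem}\label{thm:ex}
Let $\bS=2\nu_*(\te)\D\vv$, where $\nu_*$ is continuous and bounded and $\nu_*\ge\nu$. Then a weak solution exists for all initial data as in Definition~\ref{def}.
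\end{theorem}

\begin{theorem}\label{thm:inst}
Let $\bS=2\nu\D\vv$ with constant $\nu$, and consider either of the following situations.
\begin{itemize}
\item[(a)] The numbers $\gamma,\kappa,\te_b,\te_t$ are fixed with $H>0$, and $\nu$ is sufficiently small.
\item[(b)] The numbers $\te_b>\te_t$, $\nu/\kappa$ and $\Ra>\Ra_c$ are fixed, and $\gamma$ is sufficiently small.
\end{itemize}
Then the rest state is unstable: there are $\varepsilon_0>0$ and weak solutions with arbitrarily small $\cE(0)$ such that $\operatorname{ess\,sup}_{t>0}\cE(t)\ge\varepsilon_0$.
\end{theorem}

The Main theorem follows from Theorems~\ref{thm:stab} and \ref{thm:inst}.

\section{Proof of Theorems~\ref{thm:stab} and \ref{thm:abs}}\label{sec:proof}

Section~\ref{sec:cal} contains the identities behind the construction. In Section~\ref{sec:ren} we show that weak solutions admit nonlinear multipliers. Sections~\ref{sec:free} and \ref{sec:avail} give differential inequalities for $\cE$ and $\cA$, which are combined in Sections~\ref{sec:decay} and \ref{sec:large}. The momentum equation \eqref{eq:wmom} is never used, and the differential inequalities hold equally on a bounded time interval.

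\subsection{Identities for conduction and convection}\label{sec:cal}

\begin{lemma}\label{lem:cal}
Let $\sigma$ be an admissible shift. Let $\te\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ be positive, with $\te=\hte$ on $\partial\Omega$, and put $u:=\te+\sigma$. Then $s,\psi\in W^{1,2}_0(\Omega)$ and
\begin{equation}\label{eq:square}
\io\nabla u\cdot\nabla\psi=\gamma\io\big(r'+\gamma ue^{-\gamma s}\big)|\nabla s|^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:cond}
\io\nabla u\cdot\nabla\psi+\gamma^2\io(\tmin-\Theta)_+\ge\frac{m}{\gamma e^{2\gamma}}\|\nabla\psi\|_2^2+\gamma^2\io\big(e^{-\gamma}\te-r(1)\big)_+ .
\end{equation}
Moreover, for $\vv\in W^{1,2}_{0,\diver}$,
\begin{equation}\label{eq:conv}
\io e^{-\gamma\zeta}\,\vv\cdot\nabla\Theta=\io(\sigma'+\gamma\sigma)\,\psi\,v_3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\zeta$ is a Lipschitz function of $U$, and so is
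\[
q:=ue^{-\gamma s}-r(\zeta)=\big(e^{-\gamma}U-r(1)\big)_+-\big(r(0)-U\big)_+ .
\]
On $\partial\Omega$ we have $U=R(z)$, so $s$, $\psi$ and $q$ vanish there. Almost everywhere, $\nabla q=0$ on $\{R(0)<U<R(1)\}$ and $\nabla\zeta=0$ on its complement. Since $\nabla s=\nabla\zeta-\ez$, it follows that
\[
\nabla q\cdot\nabla s=-\partial_zq,\qquad\text{and}\qquad |\nabla s|=1\ \text{ on }\{q\ne0\}.
\]
Now $u=e^{\gamma s}(r(z+s)+q)$ and $\nabla\psi=\gamma e^{-\gamma s}\nabla s$. Therefore
\begin{align*}
\nabla u\cdot\nabla\psi&=\gamma\big[\gamma(r(\zeta)+q)\nabla s+r'(\nabla s+\ez)+\nabla q\big]\cdot\nabla s\\
&=\gamma\big(r'+\gamma r(\zeta)+\gamma q\big)|\nabla s|^2+\gamma\,\partial_z(r's-q),
\end{align*}
where we used that $r'$ is constant. The last term has integral zero. This proves \eqref{eq:square}.

Where $q\ge0$, the integrand on the right of \eqref{eq:square} is at least $m|\nabla s|^2+\gamma q_+$. Where $q<0$, we have $\zeta=0$, $|\nabla s|=1$ and $ue^{-\gamma s}=U\ge\Theta+\min\sigma$. There the integrand is at least $m-\gamma(\tmin-\Theta)_+$. Since $|\nabla\psi|\le\gamma e^\gamma|\nabla s|$ and $U\ge\te$, we obtain \eqref{eq:cond}.

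Finally, $\vv\cdot\nabla\Theta=\vv\cdot\nabla U-(\sigma'+\gamma\sigma)e^{\gamma z}v_3$. As $\zeta$ is a function of $U$, the integral of $e^{-\gamma\zeta}\vv\cdot\nabla U$ vanishes. What remains is $-\io(\sigma'+\gamma\sigma)(1-\psi)v_3$, which gives \eqref{eq:conv}.
\end{proof}

\subsection{Renormalization of the energy inequality}\label{sec:ren}
The next lemma allows the function $\tilde\te$ in \eqref{eq:wbal} to depend on the solution. An inequality of a similar kind is part of the definition of a solution in \cite{ABK2}. Here it is a consequence of the definition.

\begin{lemma}\label{lem:ren}
Let $F:\R\times[0,1]\to\R$ be continuous, and let $b:=\partial_\eta F$ be nonnegative, bounded and Lipschitz on $\R\times[0,1]$. Assume that $b(\hat\eta,z)=\hte$ on $\partial\Omega$. Then every weak solution satisfies
\begin{equation}\label{eq:ren}
\ddt\io\Big(\frac12|\vv|^2+\te-F(\eta,z)\Big)+\cP[b(\eta,z)]\le0 .
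\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\in C^1_c(\Omega)$ with $0\le\xi\le1$. A subscript $\varepsilon$ denotes mollification in $x$ with a nonnegative kernel. For small $\varepsilon$ and $x\in\operatorname{supp}\xi$, \eqref{eq:went} gives
\[
\ddt\eta_\varepsilon(\cdot,x)\ge f_\varepsilon(\cdot,x),\qquad f_\varepsilon:=(\Pi-\vv\cdot\nabla\eta)_\varepsilon+\diver(\kappa\nabla\ln\te)_\varepsilon .
\]
Thus $\eta_\varepsilon(\cdot,x)$ is the sum of its initial value, the primitive of $f_\varepsilon(\cdot,x)$ and a nonnegative nondecreasing function. Since $F$ is $C^1$ and nondecreasing in $\eta$, the chain rule for functions of bounded variation yields
\[
\ddt F(\eta_\varepsilon,z)\ge b(\eta_\varepsilon,z)f_\varepsilon .
\]
We multiply by $\xi$, integrate over $\Omega$ and integrate by parts in the last term of $f_\varepsilon$.

Along a subsequence, $\xi b(\eta_\varepsilon,z)\to\xi b(\eta,z)$ boundedly almost everywhere and weakly in $L^2(0,T;W^{1,2})$. On the support of $\xi$, the mollifications of $\Pi-\vv\cdot\nabla\eta$ and of $\kappa\nabla\ln\te$ converge strongly in $L^1$ and in $L^2$, respectively. Hence
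\[
\ddt\io\xi F(\eta,z)\ge\cP[\xi\,b(\eta,z)].
\]
We subtract this from \eqref{eq:wbal} with $\tilde\te=(1-\xi)\hte$ and obtain
\[
\ddt\io\Big(\frac12|\vv|^2+\te-(1-\xi)\hte\eta-\xi F(\eta,z)\Big)+\cP\big[\hte+\xi\,(b(\eta,z)-\hte)\big]\le0 .
\]

Now let $\xi=\xi_\delta$ equal one at distance at least $\delta$ from $\partial\Omega$, with $|\nabla\xi_\delta|\le C/\delta$. The function $b(\eta,z)-\hte$ is bounded and belongs to $L^2(0,T;W^{1,2}_0)$. By Hardy's inequality, its product with $\xi_\delta$ converges to it in that space as $\delta\to0$. The convergence is also bounded and pointwise. This gives \eqref{eq:ren}.
\end{proof}

\subsection{Estimate of the free energy}\label{sec:free}
Put $\phi:=\ln(\te/\hte)=\eta-\hat\eta$. Then
\[
\hte|\nabla\ln\te|^2-\nabla\ln\te\cdot\nabla\hte=\hte|\nabla\phi|^2+\hte'\partial_z\phi,
\]
and the last term has integral zero. Also $-\io\hte\,\vv\cdot\nabla\eta=\hte'\io\phi v_3$. So \eqref{eq:wbal} with $\tilde\te=\hte$, together with the inequalities of Poincar\'e and Young, gives
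\begin{equation}\label{eq:free}
\ddt\cE+\io\frac{\hte}{\te}\,\bS:\D\vv+\frac{\kappa\tmin}2\|\nabla\phi\|_2^2\le c_0\|\vv\|_2^2 .
\end{equation}
In particular, by Gronwall's lemma, $\cE$ is bounded on $(0,T)$ in terms of $T$ and $\cE(0)$.

\subsection{Estimate of the available energy}\label{sec:avail}

\begin{proposition}\label{prop}
For every admissible shift $\sigma$ and every weak solution,
\begin{equation}\label{eq:key}
\begin{split}
\ddt\cA+e^{-\gamma}\io\bS:\D\vv+\frac{\kappa m}{\gamma e^{2\gamma}}\|\nabla\psi\|_2^2&+\kappa\gamma^2\io\big(e^{-\gamma}\te-r(1)\big)_+\\
&\le\io(\sigma'+\gamma\sigma)\psi v_3+\kappa\io\sigma'\partial_z\psi .
\end{split}
\end{equation}
Moreover, there is $k_0$ such that
\begin{equation}\label{eq:tail}
k\int_0^T\!\!\int_{\{\Theta>ke^\gamma\}}|\nabla\eta|^2\le C_T\qquad\text{for all }k>k_0,
\end{equation}
where $C_T$ depends on the solution only through an upper bound for $\cE(0)$.
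\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Regard $\te-\ell(\te,z)$ as a function of $(\eta,z)$. Its derivative in $\eta$ is $\te e^{-\gamma s}+(\tmin-\Theta)_+$, which is positive but unbounded. For $k>r(1)$ put
\[
A_k:=\{\Theta>ke^\gamma\},\qquad \Theta_k:=\min\{\Theta,ke^\gamma\},\qquad \te_k:=e^{-\gamma z}\Theta_k,\qquad G_k(\eta):=\int_{-\infty}^\eta(e^{y-\gamma}-k)_+\dd y .
\]
On $A_k$ we have $\zeta=1$, whether $\zeta$ is computed from $\te$ or from $\te_k$. Hence $\te$ and $\te_k$ give the same $\zeta$, $s$ and $\psi$. Also $\te_k=\hte$ on $\partial\Omega$, so Lemma~\ref{lem:cal} applies to $\te_k(t)$ for almost all $t$.

The function $F:=\te-\ell-G_k(\eta)$ satisfies the assumptions of Lemma~\ref{lem:ren}, with
\[
b=b_1+b_2,\qquad b_1:=\te_ke^{-\gamma s}=\Theta_ke^{-\gamma\zeta},\qquad b_2:=(\tmin-\Theta)_+ .
\]
Therefore
\begin{equation}\label{eq:step1}
\ddt\Big(\cA+\io G_k(\eta)\Big)+\cP[b_1]+\cP[b_2]\le0 .
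\end{equation}

\emph{Step 2: the term $\cP[b_1]$.} The viscous part is $\io(b_1/\te)\,\bS:\D\vv$, and $b_1\ge e^{-\gamma}\te_k$.

Since $b_1=k$ on $A_k$ and $\io\vv\cdot\nabla(\eta-\ln\Theta_k)=0$, formula \eqref{eq:conv} gives
\begin{equation}\label{eq:step2a}
\io b_1\vv\cdot\nabla\eta=\io e^{-\gamma\zeta}\,\vv\cdot\nabla\Theta_k=\io(\sigma'+\gamma\sigma)\psi v_3 .
\end{equation}

It remains to treat $J:=b_1|\nabla\ln\te|^2-\nabla\ln\te\cdot\nabla b_1$. Outside $A_k$ we have $b_1=\te(1-\psi)$, so $J=\nabla\te_k\cdot\nabla\psi$. On $A_k$ we have
\[
J=k|\nabla\eta-\gamma\ez|^2,\qquad \nabla\te_k\cdot\nabla\psi=\gamma^2k .
\]
Since $\int_{A_k}\partial_z\eta=\io\partial_z(\eta-\ln\Theta_k)=0$, it follows that
\begin{equation}\label{eq:step2b}
\io J=\io\nabla(\te_k+\sigma)\cdot\nabla\psi-\io\sigma'\partial_z\psi+k\int_{A_k}|\nabla\eta|^2 .
\end{equation}

\emph{Step 3: the term $\cP[b_2]$.} The viscous part is nonnegative. The convective part vanishes because $b_2$ depends only on $\eta$. On $\{\Theta<\tmin\}$,
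\[
b_2|\nabla\ln\te|^2-\nabla\ln\te\cdot\nabla b_2=\tmin|\nabla\eta|^2+\gamma^2b_2-\gamma(2\tmin-\Theta)\partial_z\eta .
\]
The last term, extended by zero, is the $z$-derivative of a Lipschitz function of $\eta$ which vanishes for $\eta\ge\ln\tmin$, and hence on $\partial\Omega$. Thus
\begin{equation}\label{eq:step3}
\cP[b_2]\ge\kappa\gamma^2\io(\tmin-\Theta)_+ .
\end{equation}

\emph{Step 4: conclusion.} We insert \eqref{eq:step2a}--\eqref{eq:step3} into \eqref{eq:step1} and apply \eqref{eq:cond} to $\te_k$. This gives
\begin{equation}\label{eq:levelk}
\begin{split}
&\ddt\Big(\cA+\io G_k(\eta)\Big)+e^{-\gamma}\io\frac{\te_k}{\te}\,\bS:\D\vv+\frac{\kappa m}{\gamma e^{2\gamma}}\|\nabla\psi\|_2^2+\kappa\gamma^2\io\big(e^{-\gamma}\te_k-r(1)\big)_+\\
&\qquad+\kappa k\int_{A_k}|\nabla\eta|^2\le\io(\sigma'+\gamma\sigma)\psi v_3+\kappa\io\sigma'\partial_z\psi .
\end{split}
\end{equation}
We have $0\le G_k(\eta)\le\te\chi_{\{\te>k\}}$. Hence $G_k(\eta)\to0$ in $L^1((0,T)\times\Omega)$, and its initial value tends to zero in $L^1(\Omega)$. Dropping the last term on the left and using monotone convergence, we get \eqref{eq:key}.

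For \eqref{eq:tail}, fix a constant admissible shift and integrate \eqref{eq:levelk} in time. The right-hand side is at most $C\|\vv\|_2$, because $|\psi|\le e^\gamma$, and this is bounded by Section~\ref{sec:free}.
\end{proof}

\subsection{Exponential decay: proof of Theorem~\ref{thm:stab}}\label{sec:decay}
Put $K:=e^{-3\gamma}\Ra_c\,\nu\kappa/\gamma$. The hypothesis says that $H<K$. Our shift satisfies $\gamma\sigma=2K$, so $m=2K-H>K$ and $\sigma$ is admissible. By \eqref{eq:Rac} and Young's inequality, the right-hand side of \eqref{eq:key} is
\[
2K\io\psi v_3\le\frac{2K}{\sqrt{\Ra_c}}\|\nabla\psi\|_2\|\nabla\vv\|_2\le\frac{\kappa m}{\gamma e^{2\gamma}}\|\nabla\psi\|_2^2+\frac Km\,e^{-\gamma}\nu\|\nabla\vv\|_2^2 .
\]
By \eqref{eq:S} we have $\io\bS:\D\vv\ge\nu\|\nabla\vv\|_2^2$. As $K/m<1$, there is $c_1>0$ such that
\begin{equation}\label{eq:Adec}
\ddt\cA+c_1\Big(\|\vv\|_2^2+\io\big(e^{-\gamma}\te-r(1)\big)_+\Big)\le0 .
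\end{equation}
Take $\Lambda:=(c_0+1)/c_1$. Adding \eqref{eq:free} to $\Lambda$ times \eqref{eq:Adec} gives
\begin{equation}\label{eq:Ldec}
\ddt\cL+\|\vv\|_2^2+\frac{\kappa\tmin}2\|\nabla\phi\|_2^2+\io\big(e^{-\gamma}\te-r(1)\big)_+\le0 .
\end{equation}

Let $M:=\max\{2e^\gamma r(1),\te_b,\te_t\}$. If $\te\le M$, then $E=\hte(e^\phi-1-\phi)\le C\phi^2$. If $\te>M$, then $E\le\te\le2e^\gamma(e^{-\gamma}\te-r(1))$. By Poincar\'e's inequality, the last three terms in \eqref{eq:Ldec} therefore control $\cE$. By \eqref{eq:lE} we have $\cE\le\cL\le C\cE$, and \eqref{eq:decay} follows. The integrand of $\cL$ is strictly convex in $(\vv,\te)$, since that of $\cE$ is strictly convex and that of $\cA$ is convex.\qed

\subsection{Arbitrary Rayleigh numbers: proof of Theorem~\ref{thm:abs}}\label{sec:large}
Take any constant admissible shift. Since $|\psi|\le e^\gamma$, the right-hand side of \eqref{eq:key} is at most $\frac12e^{-\gamma}\nu\|\nabla\vv\|_2^2+C$. So \eqref{eq:Adec} holds with a constant on the right. The argument above gives $\ddt\cL+\mu\cL\le C$, which proves the first assertion.

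Now let $\Ra\ge1$, so that $H>0$, and choose
\[
\sigma(z):=2H\Big(1-\frac{1-z}\delta\Big)_+,\qquad \delta:=\frac{e^{-3\gamma/2}}{(1+\gamma)\sqrt{\Ra}}<1 .
\]
Then $r'=\hte'+2H$ and $m=H$. Put $a:=\kappa H/(\gamma e^{2\gamma})$, which is the coefficient of $\|\nabla\psi\|_2^2$ in \eqref{eq:key}. We have $|\sigma'+\gamma\sigma|\le2H(1+\gamma)/\delta$ and
\[
\int_{\{z>1-\delta\}}|\psi v_3|\le\frac{\delta^2}2\|\nabla\psi\|_2\|\nabla\vv\|_2 .
\]
Since $(1+\gamma)^2H^2\delta^2=ae^{-\gamma}\nu$, we obtain
\begin{align*}
\io(\sigma'+\gamma\sigma)\psi v_3&\le\frac a2\|\nabla\psi\|_2^2+\frac{e^{-\gamma}\nu}2\|\nabla\vv\|_2^2,\\
\kappa\io\sigma'\partial_z\psi&\le\frac a2\|\nabla\psi\|_2^2+\frac{2\kappa^2H^2|\Omega|}{a\delta}.
\end{align*}
Thus \eqref{eq:key} yields
\[
\ddt\cA+\frac{e^{-\gamma}}2\io\bS:\D\vv\le\frac{2e^{2\gamma}\gamma\kappa H|\Omega|}{\delta}.
\]
As $\cA\ge0$ and $\cA(0)<\infty$, averaging in time gives \eqref{eq:howard}.\qed

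\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

\subsection{Approximation}
As in \cite{ABK2}, we discretize only the velocity. Let $A$ be the Stokes operator, $V_n$ the span of its first $n$ eigenfunctions, and $\vv_0^n$ the projection of $\vv_0$ to $V_n$. By truncating, cutting off and mollifying $\ln(\te_0/\hte)$, we find smooth positive functions $\te_0^n$, equal to $\hte$ near $\partial\Omega$, such that $\te_0^n\to\te_0$ and $\ln\te_0^n\to\ln\te_0$ in $L^1(\Omega)$.

We look for $\vv^n$ with values in $V_n$ satisfying \eqref{eq:wmom} for all $\vw\in V_n$, and for
\[
\te^n\in W^{1,6}(0,T;L^6)\cap L^6(0,T;W^{2,6})
\]
solving \eqref{eq:heat} and \eqref{eq:bc}. Given a pair close to the initial data in $C([0,T];V_n)\times C([0,T]\times\overline\Omega)$, insert it into the right-hand side of the Galerkin system, and into the coefficients and the heating term of \eqref{eq:heat}. The resulting problem is linear with bounded coefficients. Parabolic $L^6$ theory bounds its solution in a H\"older space, so Schauder's theorem gives a fixed point for small $T$. As long as $\|\vv^n\|_2$ stays bounded, the maximum principle keeps $\te^n$ bounded and away from zero on bounded time intervals, and the solution can be continued.

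Dividing the heat equation by $\te^n$ gives \eqref{eq:went} with equality. Multiplying it by $1-\tilde\te/\te^n$, which vanishes on $\partial\Omega$, and adding the Galerkin equation tested with $\vv^n$ gives \eqref{eq:wbal} with equality. Hence Section~\ref{sec:proof} applies to $(\vv^n,\te^n)$. In particular, these solutions are global.

\subsection{Uniform estimates}
Fix $T>0$. By \eqref{eq:free} and by \eqref{eq:key} with a constant shift, we have the following bounds, uniformly in $n$:
\begin{gather*}
\vv^n\ \text{ in }L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}),\qquad \te^n,\eta^n\ \text{ in }L^\infty(0,T;L^1),\\
\eta^n\ \text{ in }L^2(0,T;W^{1,2}),\qquad \Pi^n\ \text{ in }L^1((0,T)\times\Omega).
\end{gather*}
Following \cite{ABK1}, we multiply \eqref{eq:tail} by $k^{-3/2}$ and integrate over $k>k_0$. Together with the bound on $\nabla\eta^n$, this shows that $f^n:=e^{\eta^n/4}$ is bounded in $L^2(0,T;W^{1,2})$. It is also bounded in $L^\infty(0,T;L^4)$. Since $\io f^{14/3}\le\|f\|_6^2\|f\|_4^{8/3}$, the temperatures $\te^n$ are bounded in $L^{7/6}((0,T)\times\Omega)$.

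The equations now bound $\partial_t\vv^n$ in $L^1(0,T;D(A)^*)$ and $\partial_t\eta^n$ in $L^1(0,T;W^{-2,2})$. Here we use that $W^{2,2}\subset L^\infty$ and that the projections to $V_n$ are uniformly bounded in $D(A)$.

\subsection{Passage to the limit}
By the Aubin--Lions--Simon lemma \cite{Si} and a diagonal argument, a subsequence of $(\vv^n,\eta^n)$ converges to some $(\vv,\eta)$ almost everywhere and in $L^2((0,T)\times\Omega)$ for every $T$. The gradients converge weakly in $L^2$. By the $L^{7/6}$ bound, $\te^n\to\te:=e^{\eta-\gamma z}$ in $L^1((0,T)\times\Omega)$. Egorov's theorem identifies the weak $L^2$ limits
\[
\nu_*(\te^n)\D\vv^n\rightharpoonup\nu_*(\te)\D\vv,\qquad \sqrt{\nu_*(\te^n)/\te^n}\,\D\vv^n\rightharpoonup\sqrt{\nu_*(\te)/\te}\,\D\vv .
\]
All terms in \eqref{eq:wmom}--\eqref{eq:wbal} therefore converge, except the integrals of $\Pi^n$ against nonnegative functions. These are weakly lower semicontinuous, which preserves both inequalities. So $(\vv,\te)$ is a weak solution.\qed

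\section{Proof of Theorem~\ref{thm:inst}}\label{sec:inst}

Let $\mathbb P$ be the orthogonal projection onto $L^2_{0,\diver}$, let $B=-\Delta$ with Dirichlet conditions, and put $h:=-\hte'-\gamma\hte$ and $\tau:=\te-\hte$. The system becomes
\begin{equation}\label{eq:pert}
\begin{aligned}
\partial_t\vv+\nu A\vv-\gamma\mathbb P(\tau\ez)&=-\mathbb P(\vv\cdot\nabla\vv),\\
\partial_t\tau+\kappa B\tau-hv_3&=-\vv\cdot\nabla\tau-\gamma\tau v_3+2\nu|\D\vv|^2 .
\end{aligned}
\end{equation}
We write it as $\partial_tW=\mathcal MW+Q(W,W)$ for $W=(\vv,\tau)$.

\subsection{An unstable eigenvalue}
For $\operatorname{Re}\lambda>0$ define operators on $L^2(\Omega;\mathbb C)$ by
\[
N_\nu(\lambda)\tau:=\ez\cdot(\lambda+\nu A)^{-1}\mathbb P(\tau\ez),\qquad \mathcal K(\lambda):=\gamma(\lambda+\kappa B)^{-1}h\,N_\nu(\lambda).
\]
The family $\mathcal K$ is compact and holomorphic. If $I-\mathcal K(\lambda)$ is not invertible, then $\lambda$ is an eigenvalue of $\mathcal M$.

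We use the following perturbation argument. Suppose that such families $\mathcal K_n$ converge to $\mathcal K_0$ in norm, locally uniformly in $\lambda$. Suppose also that $I-\mathcal K_0$ is invertible for large real $\lambda$, but not at some $\lambda_0>0$. By the analytic Fredholm theorem, $I-\mathcal K_0$ is invertible on a small circle around $\lambda_0$. If $I-\mathcal K_n$ were invertible in the enclosed disc for infinitely many $n$, the maximum principle would bound the inverses at $\lambda_0$. Then $I-\mathcal K_0(\lambda_0)$ would be invertible. So for large $n$ the operator $I-\mathcal K_n$ fails to be invertible somewhere in the disc.

\emph{Case} (a). As $\nu\to0$, the operators $N_\nu(\lambda)$ and their adjoints converge strongly. Since $(\lambda+\kappa B)^{-1}$ is compact, $\mathcal K$ converges in norm to
\[
\mathcal K_0(\lambda)=\gamma\lambda^{-1}(\lambda+\kappa B)^{-1}hN,\qquad N\tau:=\ez\cdot\mathbb P(\tau\ez).
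\]
The convergence is locally uniform by Vitali's theorem. Restrict $\mathcal K_0$ to one horizontal Fourier mode with wave number $k>0$. There $N=k^2B^{-1}$. So for $\lambda>0$ the nonzero eigenvalues of the restriction are those of the self-adjoint operator
\[
\gamma k^2\lambda^{-1}M_\lambda^{1/2}hM_\lambda^{1/2},\qquad M_\lambda:=B^{-1}(\lambda+\kappa B)^{-1}.
\]
Since $h>0$ on an interval, $M_0^{1/2}hM_0^{1/2}$ has a positive eigenvalue. Hence the largest eigenvalue of the displayed operator tends to $\infty$ as $\lambda\to0$. It tends to $0$ as $\lambda\to\infty$, so by continuity it equals $1$ at some $\lambda_0>0$.

\emph{Case} (b). Put $P:=\nu/\kappa$. Then
\[
\mathcal K(\kappa\lambda)=\Ra\,P\,(\lambda+B)^{-1}\frac hH\,N_P(\lambda),
\]
and $h/H\to1$ uniformly as $\gamma\to0$. For $\lambda\ge0$ the limit has the same nonzero eigenvalues as the self-adjoint operator $\Ra\,P\,(\lambda+B)^{-1/2}N_P(\lambda)(\lambda+B)^{-1/2}$. By \eqref{eq:Rac}, its largest eigenvalue at $\lambda=0$ is $\Ra/\Ra_c>1$. This eigenvalue tends to $0$ as $\lambda\to\infty$, so it again equals $1$ at some $\lambda_0>0$.

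In both cases $\mathcal M$ has an eigenvalue with positive real part.

\subsection{Nonlinear instability}
We use the standard Lyapunov--Perron construction, see \cite{He}. Let
\[
X:=L^2_{0,\diver}\times L^2,\qquad Y:=D(A^{7/8})\times D(B^{7/8}).
\]
Then $Y\subset W^{7/4,2}\subset W^{1,4}\cap L^\infty$, so $Q:Y\times Y\to X$ is bounded. The operator $\mathcal M$ is a bounded perturbation of a negative self-adjoint operator with compact resolvent. Let $\lambda$ be an eigenvalue with maximal real part $\alpha>0$, and let $W_\lambda$ be an eigenfunction with $\operatorname{Re}W_\lambda\ne0$. Then $\|e^{t\mathcal M}\|_{X\to Y}\le Ct^{-7/8}e^{3\alpha t/2}$ for $t>0$. Consider the equation
\[
W(t)=\varepsilon\operatorname{Re}(e^{\lambda t}W_\lambda)+\int_{-\infty}^te^{(t-t')\mathcal M}Q(W(t'),W(t'))\dd t',\qquad t\le0 .
\]
For small $\varepsilon$, its right-hand side is a contraction on a ball of radius $C\varepsilon$ in the norm $\sup_{t\le0}e^{-\alpha t}\|W(t)\|_Y$. The fixed point satisfies $W(0)=\varepsilon\operatorname{Re}W_\lambda+O(\varepsilon^2)\ne0$ and $\te\ge\tmin/2$.

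By maximal $L^2$ regularity, $W$ is a strong solution of \eqref{eq:pert}, so it satisfies \eqref{eq:wmom}--\eqref{eq:wbal} with equality. Start it at time $-T$ and continue it beyond time $0$ by Theorem~\ref{thm:ex}. After a shift in time this is a weak solution. Its initial free energy tends to zero as $T\to\infty$, while its free energy just before time $T$ is bounded below independently of $T$.\qed

\appendix
\section{Two generalizations}\label{app}

\subsection{Other vessels}
Let $\Omega\subset\{0<z<1\}$ be a bounded Lipschitz domain, with the wall temperature \eqref{eq:bc} on its whole boundary and with $\Ra_c$ defined by \eqref{eq:Rac}. Then Theorem~\ref{thm:stab} holds with the same proof. Indeed, a constant shift gives $r=\hte+\sigma$ at every height, so $s$, $\psi$, $q$ and $b_2$ still vanish on $\partial\Omega$. Apart from this, the proof uses only the inequalities of Hardy and Poincar\'e.

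\subsection{Temperature dependent conductivity}
Replace $\kappa\Delta\te$ by $\diver(\kappa(\te)\nabla\te)$, where $\kappa$ is continuous and $0<\underline\kappa\le\kappa\le\overline\kappa$. As in \cite{ABK1}, put $\cG(\te):=\int_0^\te\kappa$, and extend $\cG$ to negative arguments with slope $\underline\kappa$. The rest state $\hte$ is now the function with the given wall values for which $\cG(\hte)$ is affine in $z$. Denote the slope of $\cG(\hte)$ by $j$ and its maximum by $\overline\cG$.

Weak solutions are defined as before, with $\kappa(\te)$ in $\Pi$ and in \eqref{eq:P}; we do not address their existence. The proof of Lemma~\ref{lem:ren} is unchanged. Put
\begin{gather*}
Z:=|j|+2\gamma\overline\cG,\qquad a:=\gamma/Z,\qquad \omega(z):=1-e^{-\gamma(1-z)},\qquad w:=\cG(\te)-\cG(\hte),\\
\psi(\te,z):=\min\{aw,\omega\},\qquad \ell(\te,z):=\int_{\hte}^\te\psi(y,z)\dd y .
\end{gather*}
For $0<z<1$ the function $\ell$ is convex and nonnegative in $\te$, and it vanishes only at $\hte$.

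\begin{proposition}
Assume \eqref{eq:S} and $\gamma Z<\pi^4e^{-\gamma}\nu\underline\kappa^2$. Then there is $\mu>0$ such that $\cA:=\io(\frac12|\vv|^2+\ell)$ satisfies $\ddt\cA+\mu\cA\le0$ for every weak solution.
\end{proposition}

\begin{proof}
For large $k$, apply Lemma~\ref{lem:ren} to $F=\te-\ell-G_k(\eta)$, in the notation of Proposition~\ref{prop}. Then $b=\te_k(1-\psi)\ge e^{-\gamma}\te_k$. As in Step 2 there, the conductive part of $\cP[b]$ is at least
\[
\io\nabla\cG(\te_k)\cdot\nabla\psi-\overline\kappa\gamma^2k|A_k|,
\]
and $k|A_k|\to0$ in $L^1(0,T)$. Write $w_k:=\cG(\te_k)-\cG(\hte)=\psi/a+(w_k-\omega/a)_+$. Both summands lie in $W^{1,2}_0$, and $\psi=\omega$ where the second is positive. Since $\cG(\hte)$ is affine and $-\omega''\ge\gamma^2e^{-\gamma}$,
\[
\io\nabla\cG(\te_k)\cdot\nabla\psi\ge\frac1a\|\nabla\psi\|_2^2+\gamma^2e^{-\gamma}\io(w_k-\omega/a)_+ .
\]

The convective term is $I:=\io b\,\vv\cdot\nabla\eta=\io(1-\psi)(\vv\cdot\nabla\te_k+\gamma\te_kv_3)$. Put $\Phi(y,z):=\cG^{-1}(\cG(\hte(z))+y/a)$ and write $\te_k=\Phi(\psi,z)+d$. Then $d=0$ unless $\psi=\omega$, so $d$ contributes $\io\vv\cdot\nabla((1-\omega)d)=0$ to $I$. Integrating by parts in the rest gives
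\[
I=\io\Big[-\int_0^\psi\partial_z\Phi(y,z)\dd y+\gamma(1-\psi)\big(\Phi(\psi,z)-\hte\big)-\gamma\psi\hte\Big]v_3 .
\]
Here
\[
|\partial_z\Phi|\le\frac{|j|}{\underline\kappa},\qquad |\Phi(\psi,z)-\hte|\le\frac{|\psi|}{a\underline\kappa},\qquad 0<1-\psi\le1+a\overline\cG,\qquad \hte\le\frac{\overline\cG}{\underline\kappa}.
\]
So the bracket is at most $2Z|\psi|/\underline\kappa$ in absolute value, and Poincar\'e's inequality gives
\[
|I|\le\frac{2Z}{\pi^2\underline\kappa}\|\nabla\psi\|_2\|\nabla\vv\|_2 .
\]
By the hypothesis, this constant is smaller than $2(e^{-\gamma}\nu/a)^{1/2}$. Letting $k\to\infty$, we obtain for some $c>0$
\[
\ddt\cA+c\Big(\|\nabla\vv\|_2^2+\|\nabla\psi\|_2^2+\io(w-\omega/a)_+\Big)\le0 .
\]
Finally, $\underline\kappa\,\ell\le\psi w\le\psi^2/a+(w-\omega/a)_+$, and the assertion follows from Poincar\'e's inequality.
\end{proof}

\end{document}
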